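\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GD}{\mathrm{GD}}

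\title[Periods of threefolds and gamma values]{Periods of threefolds and gamma values, \\ one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a finite group acts on a smooth projective variety over $\alg$, the Gross-Deligne conjecture predicts the determinant of periods of each isotypic part of each cohomology group. Fres\'an proved the alternating product of these predictions. We prove them degree by degree for all threefolds which are not of general type, for uniruled fourfolds and equivariant non-isotrivial elliptic fourfolds whose base is not a threefold of general type, and for fibrations over a curve with fibres of abelian type. In degree two and any dimension, it is enough that the variety contain infinitely many prime divisors with second cohomology of abelian type. The proof combines the Saito-Terasoma theorem on a curve with the integration method of Darboux and Jouanolou.
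\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The formula of Chowla and Selberg evaluates the periods of an elliptic curve with complex multiplication in terms of the gamma function. Gross and Deligne \cite{Gro78} conjectured such an evaluation for every geometric Hodge structure of rank one over an abelian number field, and Anderson \cite{And82} proved it in weight one. In higher weight, examples come from finite group actions: one takes the determinant of an isotypic part of a cohomology group. After a weaker result of Maillot and R\"ossler \cite{MR04}, Fres\'an \cite[Thm. A]{Fre17} established the conjectured formula for the \emph{alternating product} of these determinants. He left open the problem of separating the degrees. We solve it for all threefolds which are not of general type and for several other classes of varieties, though not for all varieties.

\subsection{From surfaces to threefolds} \

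\noindent
Let a finite group $G$ act on a smooth projective variety $X$ of dimension $n$. Write $\delta_j$ for the determinant of periods of an isotypic part of $H^j(X)$ divided by its conjectural value, taken modulo $\alg^\times$. Fres\'an's theorem says that $\prod_j \delta_j^{(-1)^j}=1$. The theory of abelian varieties gives $\delta_0=\delta_1=1$, and the hard Lefschetz theorem gives $\delta_{2n-j}=\delta_j$. This settles the case of surfaces, as Maillot and R\"ossler noticed in their setting. For a threefold it only yields
$$
\delta_3=\delta_2^2.
$$

To find a second relation, fibre $X$ over an affine curve $B$ by a $G$-invariant rational function $u$. Then $H^2(X)$ is essentially made of $H^1(B, R^1u_\ast\QQ)$ and $H^0(B, R^2u_\ast\QQ)$. The first piece has coefficients of weight one, and a product formula shows that it satisfies the conjecture. The difficulty is to choose $u$ so as to control the second. A Lefschetz pencil is useless here, since the second piece is then the whole of $H^2(X)$.

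We consider instead the part $N$ of $H^2(X)$ which does not come from abelian varieties, and look for a function $u$ such that $du \wedge \omega=0$ for all holomorphic two-forms $\omega$ in $N$. For such a function, $N$ restricts to zero on the fibres. The solutions $u$ form a $G$-stable field, so a non-constant invariant solution exists as soon as any non-constant solution does. Darboux's method produces one if the forms $\omega$ vanish on infinitely many divisors. Finally, the classification of threefolds supplies these divisors whenever $X$ is not of general type.

\subsection{Plan} \

\noindent
The results are stated and compared with earlier work in Sect.~\ref{sec-main}. The formal properties of the numbers $\delta_j$ are collected in Sect.~\ref{sec-defect}, and their behaviour in families over a curve is the subject of Sect.~\ref{sec-fib}. Threefolds are treated in Sect.~\ref{sec-three} and fourfolds in Sect.~\ref{sec-four}.

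\subsection{Conventions}

\begin{itemize}
\item Schemes are reduced and quasi-projective over $\alg \subset \CC$, and varieties are irreducible schemes. Points are closed points unless they are called generic.
\item $G$ is a finite group, whose actions need not be faithful. Equivariant resolution of singularities and of indeterminacies is used without comment.
\item $d \geq 3$ is an integer, $\xi \in \CC$ is a primitive $d$-th root of unity, and $F=\QQ(\xi)$.
\item $\{x\}$ is the fractional part of $x$. Identities between periods are read in $\CC^\times/\alg^\times$, which is a $\QQ$-vector space written multiplicatively.
\end{itemize}

\section{Main results}\label{sec-main}

\subsection{Hodge-de Rham structures and their periods} \

\noindent
A \emph{Hodge-de Rham structure}, or simply a \emph{structure}, is a rational mixed Hodge structure $H$ with a $\alg$-form $H_{dR}$ of $H \otimes \CC$ over which the weight filtration $W$ and the Hodge filtration $\Fil$ are defined. Structures form an abelian rigid tensor category. The cohomology groups of schemes, with or without supports, are structures, compatibly with pull-backs, Gysin maps, localization sequences, products and duality \cite{Hub95}. If $X$ is smooth and projective, then $H^j(X)$ is semisimple, because it has a polarization which is a morphism of structures.

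\begin{definition}
A structure is \emph{of abelian type} if each of its simple constituents embeds into $H^m(A)(r)$ for some abelian variety $A$ over $\alg$ and some integers $m, r$.
\end{definition}

Suppose that $F$ acts on $H$. For $\lambda \in (\ZZ/d)^\times$, let $H_\lambda \subset H \otimes \CC$ be the subspace on which $\xi \in F$ acts as $\xi^\lambda$. It has a de Rham and a Betti $\alg$-form. Let $P_\lambda(H)$ be the determinant of a de Rham basis with respect to a Betti basis, and put
$$
p_H(\lambda)=\sum_p p \dim \Gr^p_{\Fil} H_\lambda.
$$
Neither invariant changes when $H$ is replaced by $\det_F H$.

\subsection{The Gross-Deligne conjecture} \

\noindent
Let $\mathcal{P}_d$ be the space of functions $p \colon (\ZZ/d)^\times \to \QQ$ such that $p(\lambda)+p(-\lambda)$ is constant. It contains $p_H$ by Hodge symmetry, and it is spanned by the functions $t \mapsto \{at/d\}$ for $a \in \ZZ/d$ \cite[Lemma 6.12]{Del77}. By the theorem of Koblitz and Ogus \cite{KO79}, there is for each $\lambda$ a well-defined $\QQ$-linear map
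$$
\Gamma_\lambda \colon \mathcal{P}_d \longrightarrow \CC^\times/\alg^\times, \qquad \big(t \mapsto \{at/d\}\big) \longmapsto \Gamma\big(1-\{a\lambda/d\}\big).
$$
These maps are compatible with the inclusions $\mathcal{P}_d \subset \mathcal{P}_{M}$ for $d \mid M$. The reflection formula shows that the constant function $1$ is sent to $2\pi i$.

\begin{conjecture}[Gross-Deligne, for the field $F$]
Let $H$ be a substructure of a cohomology group of a smooth projective variety, with an action of $F$ such that $\dim_F H=1$. Then $P_\lambda(H)=\Gamma_\lambda(p_H)$ for all $\lambda$.
\end{conjecture}

Let $G$ act on a smooth projective variety $X$, hence on the right on its cohomology. For a finite-dimensional representation $\rho$ of $G$ over $F$, set
$$
H^j(X, \rho)=H^j(X) \otimes_{\QQ[G]} \rho.
$$
Its determinant over $F$ embeds into the cohomology of a power of $X$, so the conjecture applies to it. If $G$ is generated by an automorphism $g$ of order $d$ and $\rho(g)=\xi$, then $H^j(X, \rho)$ is the structure $H^j(X, g)$ of \cite{Fre17}.

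\begin{definition}
We say that $\GD_j(X)$ holds if the conjecture is true for $\det_F H^j(X, \rho)$, for all $d$ and all $\rho$ with $H^j(X, \rho) \neq 0$.
\end{definition}

Explicitly, this means that
$$
P_\lambda\big(\mathrm{det}_F H^j(X, \rho)\big)=\prod_{a=1}^{d-1} \Gamma\left(1-\frac{a}{d}\right)^{\varepsilon(a/\lambda)}
$$
whenever $\varepsilon \colon \ZZ/d \to \QQ$ satisfies $\sum_a \varepsilon(a)\{at/d\}=\sum_{p+q=j} p \dim H^j(X, \rho)^{p, q}_t$ for all $t \in (\ZZ/d)^\times$.

\subsection{Statement of the theorems} \

\noindent
In the four theorems below, $X$ is a smooth projective variety with an action of $G$.

\begin{maintheorem}\label{thmA}
If $X$ is a threefold which is not of general type, then $\GD_j(X)$ holds for every $j$.
\end{maintheorem}

We deduce this from a criterion valid in any dimension and any Kodaira dimension. Its hypothesis does not involve the group.

\begin{maintheorem}\label{thmB}
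Suppose that $X$ contains infinitely many prime divisors $D$ such that the image of $H^2(X)$ in the cohomology of a desingularization of $D$ is of abelian type. Then $\GD_2(X)$ holds. If $X$ is a threefold, then $\GD_j(X)$ holds for every $j$.
\end{maintheorem}

The criterion also covers many threefolds of general type.

\begin{corollary}\label{cor-gt}
Let $X$ be a threefold. Suppose that there is a dominant rational map to $X$ from the product of a surface and a curve, or from a threefold fibred over a curve whose general fibres are products of two curves or have geometric genus zero. Then $\GD_j(X)$ holds for every $j$.
\end{corollary}

\begin{maintheorem}\label{thmC}
Let $X$ be a fourfold satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] $X$ is uniruled, and the base of its maximal rationally connected fibration is not a threefold of general type.
\item[(ii)] There is an equivariant morphism from $X$ onto a smooth projective threefold not of general type, whose generic fibre is a geometrically connected curve of genus one with non-constant modular invariant.
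\end{enumerate}
Then $\GD_j(X)$ holds for every $j$.
\end{maintheorem}

\begin{maintheorem}\label{thmD}
Suppose that there is an equivariant morphism from $X$ onto a smooth projective curve such that the cohomology groups of all fibres are of abelian type. Then $\GD_j(X)$ holds for every $j$.
\end{maintheorem}

Theorem~\ref{thmD} applies in any dimension, for instance to Kuga-Sato varieties, whose fibres are powers of elliptic curves or are stratified by tori.

\begin{remark}
Individual degrees were known when the relevant isotypic part is concentrated in one degree, as for complete intersections \cite{Fre17}, and when the motive of $X$ is of abelian type; see Kahn and Otsubo \cite[Thm. 4.39]{KO26}. Surfaces follow from \cite{Fre17} by the argument of \cite{MR04} recalled in the introduction. Asakura and Otsubo \cite{AO} computed the periods of certain fibrations over $\PP^1$ by hypergeometric methods.

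The use of the Saito-Terasoma theorem for this problem, with a Riemann-Roch computation to identify the exponents, is due to Fres\'an, who attributes the initial idea to Bloch. Proposition~\ref{prop-curve} adapts it to coefficients of higher rank. We claim no novelty for that proposition: the conjecture for variations is the subject of a manuscript of Asakura and Fres\'an \cite{AF}, which we have not seen. The main new step is the choice of the fibration in Sect.~\ref{sec-three}.
\end{remark}

\begin{remark}
One would like to have $\GD_j(X)$ for all $X$ and all $j$, and we have not been able to prove this. The first case left open is that of a threefold of general type with $h^{2, 0}>0$ which fails the hypothesis of Theorem~\ref{thmB}. Moreover, we work modulo $\alg^\times$, as the conjecture does, whereas \cite{Fre17} also controls the algebraic factor in the alternating product.
\end{remark}

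\section{The defect}\label{sec-defect}

\subsection{Structures of abelian type} \

\noindent
The structures of abelian type are stable under subquotients, extensions, tensor products and duals.

\begin{lemma}\label{lem-ab}
The following structures are of abelian type:
\begin{enumerate}
\item[(a)] $H^0$ and $H^1$ of a smooth scheme, and the cohomology of a projective scheme of dimension at most one;
\item[(b)] a substructure of $H^2(X)$ with no $(2, 0)$-part, for $X$ smooth and projective;
\item[(c)] $H^2(S)$, for $S$ a smooth projective surface of Kodaira dimension zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups in (a) are built from Tate structures and from $H^1$ of Albanese varieties. In (b), the substructure is spanned by divisor classes by the Lefschetz $(1,1)$ theorem. The divisors can be chosen over $\alg$, so it is a sum of copies of $\QQ(-1)$. In (c), either $p_g(S)=0$, or $S$ is obtained by blowing up an abelian or a K3 surface. For K3 surfaces, the Kuga-Satake correspondence is an absolute Hodge cycle \cite[II, Prop. 6.26]{DMOS82}, hence a morphism of structures.
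\end{proof}

\begin{definition}
The \emph{defect} of a structure $H$ with an action of $F$ is the family
$$
\delta(H)=\big(P_\lambda(H)/\Gamma_\lambda(p_H)\big)_{\lambda \in (\ZZ/d)^\times}.
$$
\end{definition}

The next statement is known, cf. \cite[Thm. 4.39]{KO26}. We recall the argument.

\begin{proposition}\label{prop-ab}
The defect is multiplicative in exact sequences, invariant under Tate twists, and trivial on structures of abelian type.
\end{proposition}

\begin{proof}
The first two assertions follow from the strictness of morphisms and from $\Gamma_\lambda(1)=2\pi i$. Let $H$ be of abelian type. Its socle filtration is stable under $F$, so we may assume that $H$ is semisimple and pure. Passing to the determinant, we may also assume that $\dim_F H=1$.

Write $p_H=\sum m_i p_i$, where $m_i \in \ZZ$ and the $p_i$ are characteristic functions of CM types. Choose abelian varieties $A_i$ over $\alg$ with complex multiplication by $F$ such that $p_{H^1(A_i)}=p_i$. Any $F$-linear bijection from $H$ to the tensor product over $F$ of the $H^1(A_i)^{\otimes m_i}$ is an isomorphism of Hodge structures. It is given by Hodge classes on abelian varieties, so it respects the de Rham forms by Deligne's theorem \cite[I, Thm. 2.11 and Prop. 2.9]{DMOS82}. Finally, $\delta(H^1(A_i))=1$ is Anderson's theorem \cite{And82}; see \cite[\S 2.2]{Fre17} for this formulation.
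\end{proof}

From now on $d$ and $\rho$ are fixed. For a structure $H$ with an action of $G$, we abbreviate $\delta(H \otimes_{\QQ[G]} \rho)$ to $\delta(H)$. The functor $H \mapsto H \otimes_{\QQ[G]} \rho$ is exact and preserves abelian type, so Proposition~\ref{prop-ab} remains true with this notation. In particular, an equivariant morphism with kernel and cokernel of abelian type does not change the defect. We put $\delta_j(X)=\delta(H^j(X))$. Our goal is to prove that $\delta_j(X)=1$.

\subsection{Birational invariance}

\begin{lemma}\label{lem-open}
Let $V$ be a dense open subset of a smooth scheme $X$. The restriction $H^j(X) \to H^j(V)$ has kernel of abelian type for $j \leq 3$, and cokernel of abelian type for $j \leq 2$.
\end{lemma}

\begin{proof}
Let $Z=X \setminus V$. It suffices to show that $H^j_Z(X)$ is of abelian type for $j \leq 3$. Choose a closed subset $Z' \subset Z$, of codimension at least two in $X$, such that $Z \setminus Z'$ is a smooth divisor in $X \setminus Z'$ or is empty. As $H^j_{Z'}(X)=0$ for $j \leq 3$, the group $H^j_Z(X)$ embeds into $H^{j-2}(Z \setminus Z')(-1)$. Now apply Lemma~\ref{lem-ab}(a).
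\end{proof}

\begin{corollary}\label{cor-bir}
Let $X$ and $X'$ be smooth projective varieties and let $j \leq 3$.
\begin{enumerate}
\item[(a)] If $G$ acts on $X$, then $\delta_j(X)=\delta(W_jH^j(V))$ for every $G$-stable dense open subset $V$. Hence $\delta_j$ is an equivariant birational invariant.
\item[(b)] If there is a dominant rational map $X' \dashrightarrow X$ and $H^j(X')$ is of abelian type, then so is $H^j(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The image of $H^j(X)$ in $H^j(V)$ is $W_jH^j(V)$ \cite[Cor. 3.2.17]{Del71}. With Lemma~\ref{lem-open}, this gives (a) and the birational case of (b). We may therefore assume in (b) that $X' \to X$ is a morphism, and then the pull-back is injective.
\end{proof}

\section{Periods of fibrations over a curve}\label{sec-fib}

In this section, $\overline{B}$ is a smooth projective curve of genus $\gamma$, and $B=\overline{B} \setminus \Sigma$ is the complement of $s \geq 1$ points. We write $e=2-2\gamma-s$ for its Euler characteristic.

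\subsection{The Saito-Terasoma theorem on a curve} \

\noindent
Let $(\Ec, \nabla)$ be a regular singular connection of rank $r$ on $B$, defined over $\alg$, with quasi-unipotent local monodromy. Let $\Vc$ be a $\alg$-form of its local system of horizontal sections. The fibres $\Vc_b$ and the groups $H^i(B, \Vc)$ then have de Rham and Betti forms, and we denote their determinants of periods by $P(\,\cdot\,)$.

Let $\overline{\Ec}$ be the logarithmic extension to $\overline{B}$ whose residues have eigenvalues in $[0, 1)$. List these eigenvalues, over all points of $\Sigma$, as $\alpha_1, \ldots, \alpha_{rs}$. The eigenvalues of the local monodromies are the numbers $\exp(-2\pi i \alpha_\nu)$, and $\deg \overline{\Ec}=-\sum_\nu \alpha_\nu$ by the residue theorem.

\begin{theorem}[Saito-Terasoma]\label{thm-st}
There is a zero-cycle $\sum n_b [b]$ of degree $e$ on $B$, depending only on $B$, such that for all $(\Ec, \nabla, \Vc)$ as above
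$$
\frac{P(H^0(B, \Vc))}{P(H^1(B, \Vc))}=(2\pi i)^{r(1-\gamma-s)} \cdot \prod_b P(\Vc_b)^{n_b} \cdot \prod_{\nu=1}^{rs} \Gamma(1-\alpha_\nu).
$$
\end{theorem}

This is the main theorem of \cite{ST97} for a curve, with both fields equal to $\alg$; see \cite[\S 3]{Fre17} for an exposition. The first factor comes from the trivial connection. The zero-cycle is a representative of the relative canonical cycle, which exists by \cite[Cor. p. 880]{ST97}.

\subsection{A product formula for the defect} \

\noindent
Let $h \colon Y \to B$ be a smooth projective morphism, and let $G$ act on $Y$ over $B$. Neither $Y$ nor the fibres $Y_b$ need be connected. Put $R^m=R^mh_\ast\QQ$. Since $B$ is affine, the Leray spectral sequence reduces to
\begin{equation}\label{eq-leray}
0 \longrightarrow H^1(B, R^{m-1}) \longrightarrow H^m(Y) \longrightarrow H^0(B, R^m) \longrightarrow 0.
\end{equation}
The outer terms are the kernel and the image of $H^m(Y) \to H^m(Y_b)$, so they are structures with an action of $G$.

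We use two standard facts about them. First, the de Rham form of $H^i(B, R^m)$ is the algebraic de Rham cohomology of the Gauss-Manin connection $\Ec$ \cite{KO68}, which is regular singular with quasi-unipotent local monodromy. Second, the Hodge filtration of $\Ec$ extends to a filtration of $\overline{\Ec}$ by subbundles, the Hodge filtration of $H^i(B, R^m)$ is induced by the subcomplexes
\begin{equation}\label{eq-zucker}
\Fil^p \overline{\Ec} \longrightarrow \Fil^{p-1} \overline{\Ec} \otimes \Omega^1_{\overline{B}}(\log \Sigma),
\end{equation}
and the associated spectral sequence degenerates at $E_1$ \cite[\S\S 13, 15]{Zuc79}. (One passes from unipotent to quasi-unipotent monodromy by taking invariants under the group of a finite Galois cover of $B$.)

\begin{proposition}\label{prop-curve}
For every $m$,
$$
\frac{\delta(H^0(B, R^m))}{\delta(H^1(B, R^m))}=\prod_b \delta(H^m(Y_b))^{n_b}.
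$$
\end{proposition}

\begin{proof}
Put $\Vc=R^m \otimes_{\QQ[G]} \rho$ and $H^i=H^i(B, \Vc)$. Let $\Vc_\lambda \subset \Vc \otimes \alg$ be the eigenspaces for the action of $F$, and let $\Ec_\lambda$ be the corresponding connections. They all have the same rank $r$. The function $p_{\Vc_b}$ does not depend on $b$, and we call it $p_\Vc$.

\subsubsection*{Step 1: the periods}
Choose a multiple $M$ of $d$ such that all eigenvalues of the local monodromies are $M$-th roots of unity, and let $\lambda$ run through $(\ZZ/M)^\times$. Let $a_\nu/M$ be the eigenvalues of the residues of $\overline{\Ec}_1$. An automorphism of $\alg$ raising the $M$-th roots of unity to the power $\lambda$ sends $\Vc_1$ to $\Vc_\lambda$ and commutes with the monodromy. The eigenvalues of the residues of $\overline{\Ec}_\lambda$ are therefore the numbers $\{a_\nu\lambda/M\}$, and Theorem~\ref{thm-st} gives
\begin{equation}\label{eq-per}
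\frac{P_\lambda(H^0)}{P_\lambda(H^1)}=(2\pi i)^{r(1-\gamma-s)} \prod_b P_\lambda(\Vc_b)^{n_b} \prod_\nu \Gamma\big(1-\{a_\nu\lambda/M\}\big).
\end{equation}

\subsubsection*{Step 2: the Hodge numbers}
Let $E^p=\Gr^p_{\Fil} \overline{\Ec}_\lambda$, of rank $r_p$. The line bundle $\Omega^1_{\overline{B}}(\log \Sigma)$ has degree $-e$. By the degeneration attached to \eqref{eq-zucker} and the Riemann-Roch theorem,
\begin{align*}
p_{H^0}(\lambda)-p_{H^1}(\lambda)&=\sum_p p\,\big[\chi(E^p)-\chi(E^{p-1})+e\, r_{p-1}\big] \\
&=e\,(p_\Vc(\lambda)+r)-\chi(\overline{\Ec}_\lambda) \\
&=r(1-\gamma-s)+e\, p_\Vc(\lambda)+\sum_\nu \{a_\nu\lambda/M\}.
\end{align*}
This is an identity in $\mathcal{P}_M$. Applying $\Gamma_\lambda$, we find
$$
\frac{\Gamma_\lambda(p_{H^0})}{\Gamma_\lambda(p_{H^1})}=(2\pi i)^{r(1-\gamma-s)}\, \Gamma_\lambda(p_\Vc)^e \prod_\nu \Gamma\big(1-\{a_\nu\lambda/M\}\big).
$$
It remains to divide \eqref{eq-per} by this equality and to use $\sum n_b=e$.
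\end{proof}

\begin{corollary}\label{cor-abfib}
If $H^m(Y_b)$ is of abelian type for all $b \in B$, then $H^0(B, R^m)$ and $H^1(B, R^m)$ have trivial defect. This is always the case for $m=1$.
\end{corollary}

\begin{proof}
The structure $H^0(B, R^m)$ embeds into $H^m(Y_b)$. Apply Propositions~\ref{prop-ab} and~\ref{prop-curve}.
\end{proof}

\begin{corollary}\label{cor-two}
If $Y$ is a $G$-stable dense open subset of a smooth projective variety $X$, then $\delta_2(X)=\delta(H^0(B, R^2))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-open}, $\delta_2(X)=\delta(H^2(Y))$. Use \eqref{eq-leray} and Corollary~\ref{cor-abfib}.
\end{proof}

\subsection{The middle degree} \

\noindent
For a faithful character of a cyclic group, the first assertion below is contained in \cite[Thm. A]{Fre17}. We need it for all $\rho$, so we include a proof.

\begin{proposition}\label{prop-alt}
Let $G$ act on a smooth projective variety $X$ of dimension $n$. Then $\prod_j \delta_j(X)^{(-1)^j}=1$. If $\delta_j(X)=1$ for $2 \leq j<n$, then $\delta_j(X)=1$ for all $j$.
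\end{proposition}

\begin{proof}
For any scheme $Z$ with an action of $G$, put $\Delta(Z)=\prod_j \delta(H^j_c(Z)^\vee)^{(-1)^j}$. This is multiplicative for decompositions into a $G$-stable closed subset and its complement. If $Z$ is smooth, it equals $\prod_j \delta(H^j(Z))^{(-1)^j}$ by Poincar\'e duality.

We show that $\Delta(Z)=1$ by induction on $\dim Z$. In dimension zero, use Proposition~\ref{prop-ab}. In positive dimension, the induction hypothesis allows us to add or remove $G$-stable pieces of smaller dimension. We may thus suppose $Z$ equidimensional, and choose an invariant rational function which is non-constant on each component. After compactifying, resolving and shrinking the base, we are reduced to the case where $Z$ is smooth and projective over an open subset $B$ of $\mathbb{A}^1$. Then \eqref{eq-leray} and Proposition~\ref{prop-curve} give $\Delta(Z)=\prod_b \Delta(Z_b)^{n_b}=1$.

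For the second assertion, $\delta_0(X)=\delta_1(X)=1$ by Lemma~\ref{lem-ab}(a). The hard Lefschetz theorem for an invariant ample class gives $\delta_{2n-j}(X)=\delta_j(X)$. Hence only $\delta_n(X)$ remains in the alternating product.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}} \

\noindent
Replacing the curve by its quotient under $G$, we may assume that $G$ acts trivially on it. Let $B$ be a dense affine open subset over which $X$ is smooth, $Y$ its preimage, and $Z=X \setminus Y$. By \eqref{eq-leray} and Corollary~\ref{cor-abfib}, every $H^j(Y)$ has trivial defect. Since $Z$ is a union of fibres, the groups $H^j_Z(X)=H^{2n-j}(Z)^\vee(-n)$, where $n=\dim X$, are of abelian type. Thus $\delta_j(X)=\delta(H^j(Y))=1$. \qed

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec-three}

\subsection{First integrals of two-forms} \

\noindent
The following lemma is a version for several forms of the Darboux-Jouanolou theorem. The method is that of Jouanolou \cite{Jou78} and Ghys \cite{Ghy00}. Its extension to forms of higher degree is due to Hrushovski; see \cite[Thm. 2.1]{FM}.

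\begin{lemma}\label{lem-darboux}
Let $X$ be a smooth projective variety and $\Nc \subset H^0(X, \Omega^2_X)$ a non-zero subspace. Suppose that there are infinitely many prime divisors $D_i$ on whose smooth loci all elements of $\Nc$ restrict to zero. Then there is a non-constant $u \in \alg(X)$ such that $du \wedge \omega=0$ for all $\omega \in \Nc$.
\end{lemma}

\begin{proof}
Let $\Lc$ be the $\alg$-vector space of rational one-forms which can be written, locally for the Zariski topology, as
$$
\eta=\sum_i c_i \frac{df_i}{f_i}+(\text{regular form}).
$$
Here $f_i$ is a local equation of $D_i$, and the constants $c_i$ are almost all zero. A family $(c_i)$ comes from such a form exactly when $\sum c_i[D_i]$ vanishes in the finite-dimensional space $H^1(X, \Omega^1_X)$. Hence $\Lc$ is infinite-dimensional.

For $\eta \in \Lc$, the form $d\eta$ is regular. So is $\eta \wedge \omega$ for $\omega \in \Nc$, because the hypothesis says that $df_i \wedge \omega$ is divisible by $f_i$. As $\Nc$, $H^0(X, \Omega^2_X)$ and $H^0(X, \Omega^3_X)$ are finite-dimensional, the subspace
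$$
\Lc_0=\{\eta \in \Lc \mid d\eta=0 \text{ and } \eta \wedge \omega=0 \text{ for all } \omega \in \Nc\}
$$
is still infinite-dimensional over $\alg$.

Choose $\eta_1, \ldots, \eta_m \in \Lc_0$ forming a basis of the $\alg(X)$-span of $\Lc_0$. Some element $\sum u_a\eta_a$ of $\Lc_0$ has a non-constant coefficient, say $u_1$. Differentiating gives $\sum du_a \wedge \eta_a=0$, and multiplying by $\eta_2 \wedge \cdots \wedge \eta_m$ gives $du_1 \wedge \eta_1 \wedge \cdots \wedge \eta_m=0$. Thus $du_1$ is a $\alg(X)$-linear combination of the $\eta_a$, and $u=u_1$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}} \

\noindent
Let $N$ be the sum of the simple substructures of $H^2(X)$ which are not of abelian type. It is stable under $G$. By semisimplicity, $H^2(X)/N$ is of abelian type and $N$ has no non-zero quotient of abelian type. Put
$$
\Nc=\Fil^2 N_{dR} \subset H^0(X, \Omega^2_X).
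$$
If $\Nc=0$, then $N=0$ by Lemma~\ref{lem-ab}(b), and $\delta_2(X)=1$. Suppose that $\Nc \neq 0$.

\subsubsection*{Step 1: an invariant first integral}
For each divisor $D$ in the statement, $N$ maps to zero in the cohomology of a desingularization of $D$. The forms in $\Nc$ therefore restrict to zero on $D$. By Lemma~\ref{lem-darboux}, the field
$$
L=\{u \in \alg(X) \mid du \wedge \omega=0 \text{ for all } \omega \in \Nc\}
$$
is transcendental over $\alg$. It is stable under $G$, since $\Nc$ is, and it is finite over $L^G$. Hence there is a non-constant function $u \in L^G$.

\subsubsection*{Step 2: the monodromy invariants}
Let $X' \to X$ be an equivariant birational morphism, with $X'$ smooth and projective, such that $u$ defines a morphism $X' \to \PP^1$. Let $B \subset \mathbb{A}^1$ be a dense open subset over which it is smooth, and let $Y$ be the preimage of $B$.

On $Y$, the form $du$ is regular and nowhere zero. The relation $du \wedge \omega=0$ then implies that each $\omega \in \Nc$ restricts to zero on each fibre $Y_b$. So the image of $N$ in $H^2(Y_b)$ has no $(2, 0)$-part. It is of abelian type by Lemma~\ref{lem-ab}(b), and is therefore zero.

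By Lemma~\ref{lem-open}, applied to a common dense open subset of $X$ and $Y$, the map $H^2(X) \to H^2(Y)$ has cokernel of abelian type. The same is then true of $N \to H^2(Y)$. We have just seen that $H^0(B, R^2)$, the image of $H^2(Y)$ in $H^2(Y_b)$, is a quotient of this last cokernel. It is thus of abelian type, and Corollaries~\ref{cor-bir} and~\ref{cor-two} give
$$
\delta_2(X)=\delta_2(X')=\delta(H^0(B, R^2))=1.
$$
When $X$ is a threefold, Proposition~\ref{prop-alt} yields the other degrees. \qed

\subsection{End of the proof of Theorem \ref{thmA}} \

\noindent
Say that a smooth projective threefold $X$ has property $(\ast)$ if $H^2(X)$ is of abelian type, or if $X$ contains infinitely many irreducible surfaces whose desingularizations have $H^2$ of abelian type. Either alternative implies the hypothesis of Theorem~\ref{thmB}. The group plays no further role.

\begin{lemma}\label{lem-star}
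\begin{enumerate}
\item[]
\item[(a)] If $X' \dashrightarrow X$ is a dominant rational map of threefolds and $X'$ has property $(\ast)$, then so does $X$.
\item[(b)] The product of a surface and a curve has property $(\ast)$.
\item[(c)] A threefold fibred over a curve has property $(\ast)$ if its general fibres are products of curves, have geometric genus zero, or have Kodaira dimension zero.
\item[(d)] A threefold fibred over a surface in curves of genus one has property $(\ast)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), all but finitely many prime divisors of $X'$ dominate a prime divisor of $X$, and only finitely many dominate a given one. So Corollary~\ref{cor-bir}(b) applies to both alternatives. A product of two curves has $H^2$ of abelian type. This gives (b) and, with Lemma~\ref{lem-ab}, also (c).

In (d), the modular invariant of the fibres is a rational function on the base. Whether or not it is constant, there are infinitely many irreducible curves $C$ in the base along which it is constant and over whose generic point the fibration is smooth. After a finite extension of $\alg(C)$, the fibre over this generic point acquires a rational point and becomes isomorphic to an elliptic curve $E$ defined over $\alg$. The surface lying over $C$ is thus dominated by a product $C' \times E$. We conclude by Corollary~\ref{cor-bir}(b).
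\end{proof}

Parts (a), (b) and (c) prove Corollary~\ref{cor-gt}. Theorem~\ref{thmA} follows from the next statement.

\begin{proposition}
A smooth projective threefold $X$ which is not of general type has property $(\ast)$.
\end{proposition}

\begin{proof}
We use the existence of minimal models and the abundance theorem in dimension three \cite{Kol92, KM98}. They imply that $X$ is uniruled if $\kappa(X)=-\infty$, and that $X$ is birational to a terminal projective threefold with torsion canonical class if $\kappa(X)=0$.

A uniruled threefold is dominated by the product of a surface and $\PP^1$, so Lemma~\ref{lem-star}(a) and (b) apply. If $\kappa(X)=1$ or $2$, the Iitaka fibration of a birational model of $X$ is as in (c) or (d) respectively.

Suppose that $\kappa(X)=0$. Let $X_1$ be the cyclic cover of a minimal model defined by its torsion canonical class. Then $X_1$ has trivial canonical sheaf and terminal singularities. These are rational, Cohen-Macaulay and isolated. A desingularization $X'$ of $X_1$ has Kodaira dimension zero and dominates $X$, so it suffices to treat $X'$. Serre duality on $X_1$ gives
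$$
h^2(X', \Oc)=h^2(X_1, \Oc)=h^1(X_1, \Oc)=h^1(X', \Oc)=:q.
$$
If $q=0$, then $H^2(X')$ is of abelian type by Lemma~\ref{lem-ab}(b).

Let $q>0$. Since $\kappa(X')=0$, the Albanese morphism $X' \to A$ is surjective with connected fibres \cite[Thm. 1]{Kaw81}. It factors through $X_1$, whose singularities are rational. If $q=3$, it is birational and $H^2(X')$ is of abelian type. If $q=1$ or $2$, a general fibre of $X_1 \to A$ avoids the singular points, so it is smooth with trivial canonical bundle. We are then in case (c) or (d) of Lemma~\ref{lem-star}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec-four}

In both cases we have a fibration $\pi \colon X \to T$ with $\dim T \leq 3$, and all $\delta_j(T)$ are trivial by Proposition~\ref{prop-alt} or Theorem~\ref{thmA}. By Proposition~\ref{prop-alt}, it suffices to prove
\begin{equation}\label{eq-goal}
\delta_2(X)=\delta_2(T), \qquad \delta_3(X)=\delta_3(T).
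\end{equation}
Corollary~\ref{cor-bir} allows us to replace $X$ and $T$ by equivariant birational models.

\subsection{Uniruled fourfolds} \

\noindent
The maximal rationally connected fibration is birationally unique \cite[IV.5]{Kol96}. We may therefore realize it as an equivariant morphism $\pi \colon X \to T$ of smooth projective varieties.

We apply the argument of Bloch and Srinivas \cite{BS83}. Choose a morphism $\iota \colon Z \to X$ from a smooth projective variety such that $\varphi=\pi \circ \iota$ is surjective and generically finite, of degree $m$ say. Let $x$ be the generic point of $X$, viewed as a zero-cycle over $\alg(X)$. The cycles $x$ and $\frac{1}{m}\iota_\ast\varphi^\ast\pi_\ast x$ have degree one and lie in the same rationally connected fibre. They are thus rationally equivalent with $\QQ$-coefficients. It follows that the diagonal differs from the correspondence $\frac{1}{m}\iota_\ast\varphi^\ast\pi_\ast$ by a cycle supported on $D \times X$, for some divisor $D$ defined over $\alg$.

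Consequently, for any $\alpha \in H^j(X)$, the class $\alpha-\frac{1}{m}\pi^\ast\varphi_\ast\iota^\ast\alpha$ vanishes on $X \setminus D$. By Lemma~\ref{lem-open}, the injection $\pi^\ast \colon H^j(T) \to H^j(X)$ has cokernel of abelian type for $j \leq 3$. This proves \eqref{eq-goal} in case (i).

\subsection{Base change for fibrations in curves} \

\noindent
Let $\pi \colon X \to T$ be a projective morphism of smooth varieties whose generic fibre is a geometrically connected curve. Put $Q^j(X/T)=H^j(X)/\pi^\ast H^j(T)$. If $\ell$ is an ample class, a multiple of $\alpha \mapsto \pi_\ast(\ell \cup \alpha)$ is a left inverse of $\pi^\ast$. This identifies $Q^j(X/T)$ with a direct summand of $H^j(X)$, compatibly with restriction to open subsets of $T$.

\begin{lemma}\label{lem-bc}
Let $T' \to T$ be a proper, surjective and generically finite morphism of smooth varieties. Let $X' \to T'$ be a projective morphism from a smooth variety, whose generic fibre is the base change of that of $\pi$. For $j \leq 3$, every simple constituent of $Q^j(X/T)$ which is not of abelian type occurs in $Q^j(X'/T')$.
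\end{lemma}

\begin{proof}
Let $T_0 \subset T$ be a dense open subset over which $T'$ is finite \'etale and $X'$ is isomorphic to $X \times_T T'$. Denote preimages of $T_0$ by the subscript $0$, and consider
$$
Q^j(X/T) \longrightarrow Q^j(X_0/T_0) \longrightarrow Q^j(X'_0/T'_0).
$$
The first map has kernel of abelian type by Lemma~\ref{lem-open}. The second is injective, as one sees by taking traces.

Let $Z$ be a desingularization of the closure of $X'_0$ in $X \times_T X'$ which is an isomorphism over $X_0'$. It is proper over $X'$. Pulling a class back from $X$ to $Z$ and pushing it forward to $X'$ does not change its restriction to $X'_0$. Hence the image of the composite map lies in the image of $Q^j(X'/T')$.
\end{proof}

\subsection{Elliptic fourfolds} \

\noindent
Let $\pi \colon X \to T$ be as in (ii). The modular invariant $J \in \alg(T)$ is fixed by $G$, and we may assume that it defines a morphism $T \to \PP^1$. Let $B \subset \mathbb{A}^1$ be a dense open subset over which $X$ and $T$ are smooth. Write $X_B$ and $T_B$ for its preimages, and $R^m_X$ and $R^m_T$ for the local systems on $B$ attached to them.

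\begin{lemma}\label{lem-ell}
If $B$ is small enough, the following structures are of abelian type:
\begin{enumerate}
\item[(a)] the cokernel of the injection $H^2(T_b) \to H^2(X_b)$, for all $b \in B$;
\item[(b)] the quotient $Q/W_3Q$, where $Q=Q^3(X_B/T_B)$;
\item[(c)] $H^0(B, R^3_X)$ and $H^0(B, R^3_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For general $b$, each component of $X_b$ is a genus one fibration over a component of $T_b$, with constant modular invariant. Over a suitable generically finite cover $S$ of that component, its generic fibre becomes that of a product $S \times E$. Since
$$
Q^2(S \times E/S)=\big(H^1(S) \otimes H^1(E)\big) \oplus \QQ(-1),
$$
the assertion follows from Lemma~\ref{lem-bc}.

(b) Let $E$ be an elliptic curve over $\alg(J)$ with invariant $J$. The generic fibre of $\pi$ becomes isomorphic to $E$ over a finite extension $K$ of $\alg(T)$. Let $K_0$ be the algebraic closure of $\alg(J)$ in $K$. Choose a smooth projective surface $T'$ over $K_0$ with function field $K$ which maps to $T$, and a smooth hyperplane section $C \subset T'$. After a finite extension of $K_0$, both $C$ and $E$ have semistable reduction everywhere. Let $B'$ be the normalization of $B$ in $K_0$. For $B$ small, $T'$, $C$ and $E$ spread out to smooth projective families over $B'$, denoted by the same letters, with a morphism $T' \to T_B$.

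By Lemma~\ref{lem-bc}, we may replace $Q$ by $Q^3(T' \times_{B'} E/T')$. By \eqref{eq-leray} and the K\"unneth formula, this is an extension of a pure structure of weight three by
\begin{equation}\label{eq-piece}
H^1\big(B', (R^1_{T'} \otimes R^1_E) \oplus R^2_E\big).
\end{equation}
The restriction $R^1_{T'} \to R^1_C$ is split injective by the hard Lefschetz theorem. So \eqref{eq-piece} embeds into $Q^3(Y/C)$, where $Y=C \times_{B'} E$. It is now enough to show that $H^3(Y)/W_3$ is of abelian type.

The fibre product of regular semistable models of $C$ and $E$ over the completion of $B'$ has only ordinary double points. Blowing them up gives a smooth compactification $\overline{Y}$. Every component of the boundary $Z=\overline{Y} \setminus Y$ is birational to a product of two curves. By excision and Lemma~\ref{lem-ab}(a), $H^2(Z)$ is of abelian type. Finally, $H^3(Y)/W_3$ embeds into $H^4_Z(\overline{Y})=H^2(Z)^\vee(-3)$.

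(c) For $T$, this is clear from $H^3(T_b) \simeq H^1(T_b)(-1)$. For $X$, the structure $H^0(B, R^3_X)$ is the image of $H^3(X)$ in $H^3(X_b)$ \cite[Thm. 4.1.1]{Del71}. Let $D_i$ be the components of the fibre $X_\infty$ over $J=\infty$, with desingularizations $\widetilde{D}_i$. A class in $H^3(X)$ which vanishes on all $\widetilde{D}_i$ vanishes on $X_\infty$ \cite[Prop. 8.2.7]{Del74}. It then vanishes on the nearby fibres, and hence on $X_b$. Thus $H^0(B, R^3_X)$ is a subquotient of $\bigoplus_i H^3(\widetilde{D}_i)$.

We claim that each $D_i$ is uniruled. Its valuation $v$ satisfies $v(J)<0$. So $v$ restricts to a non-trivial discrete valuation of $\alg(T)$, whose residue field has transcendence degree at most two. After a finite extension of $\alg(T)$, the generic fibre of $\pi$ has a proper regular model over the valuation ring whose special fibre is a polygon of rational curves. An extension of $v$ is centred on this model, either at the generic point of one of these curves or at a closed point. Its residue field is finite over $\alg(D_i)$, and hence transcendental over the residue field of the base. In both cases it is a rational function field in one variable over a subfield; in the second case this is \cite[Prop. 3]{Abh56}. The claim follows.

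Thus $\widetilde{D}_i$ is dominated by a product $S \times \PP^1$ with $S$ a surface. As $H^3(S \times \PP^1)$ is of abelian type, we conclude by Corollary~\ref{cor-bir}(b).
\end{proof}

We can now prove \eqref{eq-goal} in case (ii). The cokernel of the injection $H^0(B, R^2_T) \to H^0(B, R^2_X)$ embeds into the structure in Lemma~\ref{lem-ell}(a). Hence
$$
\delta(H^2(X_b))=\delta(H^2(T_b)), \qquad \delta(H^0(B, R^2_X))=\delta(H^0(B, R^2_T)).
$$
By Corollary~\ref{cor-two}, the second equality means that $\delta_2(X)=\delta_2(T)$.

Apply Proposition~\ref{prop-curve} with $m=2$ to both $X_B$ and $T_B$. The zero-cycle depends only on $B$, so the two equalities above give
$$
\delta(H^1(B, R^2_X))=\delta(H^1(B, R^2_T)).
$$
Together with \eqref{eq-leray} and Lemma~\ref{lem-ell}(c), this yields $\delta(H^3(X_B))=\delta(H^3(T_B))$, that is, $\delta(Q)=1$. By Lemma~\ref{lem-ell}(b), $\delta(W_3Q)=1$. Since $W_3Q=W_3H^3(X_B)/W_3H^3(T_B)$, Corollary~\ref{cor-bir}(a) gives $\delta_3(X)=\delta_3(T)$. This proves Theorem~\ref{thmC}. \qed

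\end{document}
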